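\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
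\newcommand{\btf}{\mathbf{BT}^{\log}_{S,\mathrm f}}
\newcommand{\btd}{\mathbf{BT}^{\log}_{S,\mathrm d}}
\newcommand{\fin}{(\mathrm{fin}/S)_{\mathrm f}}
\newcommand{\Loc}{\mathbf{Loc}_{\Z_p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[Log $p$-divisible groups and semistable local systems]{Log $p$-divisible groups and semistable local systems over log regular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a noetherian log regular log scheme, flat over $\Z_{(p)}$, with arbitrary dimension, ramification and residue fields. We determine which $\Z_p$-local systems are Tate modules of log $p$-divisible groups over $S$. Besides a condition at the generic points of the special fiber, the only obstruction is the variation of an Ekedahl--Oort type among the lifts of a closed point. The dual representable groups correspond to the local systems that are moreover semistable at these lifts. The obstruction vanishes in rank at most $3$. It also vanishes under a bound on the ramification, which is optimal for regular bases. In rank $4$ it need not vanish even up to isogeny.
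\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $p$ be a prime and let $S$ be a noetherian log regular fs log scheme which is flat over $\Z_{(p)}$. Write $U\subseteq S$ for the locus where the log structure is trivial, and put $U_\Q=U[1/p]$ and $S_0=V(p)$. Our main theorem needs no further hypothesis. One of its complements uses the following condition.
\begin{itemize}
\item[$(\ast)$] The prime $p$ is invertible on $U$. In each strict localization of $S$ of dimension at least $2$, the components of the divisor of $p$ have multiplicity at most $p-1$, with equality for at most one of them.
\end{itemize}

\subsection{The one-dimensional case: semistable representations}

Let $\btf$ be the largest of Kato's categories of log $p$-divisible groups \cite[4.1]{Kat23}. The torsion subgroups of its objects become classical finite locally free group schemes Kummer log flat locally. Let $\btd$ be the full subcategory of dual representable objects. Semistable reduction of $p$-divisible groups is meant in the sense of de Jong \cite[Def.~2.2]{dJ}, and $\Q_p(1)$ has Hodge--Tate weight $1$. We start from the main theorem of \cite{BWZ}.

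\begin{mainthm}[Bertapelle, Wang, Zhao]\label{A}
Let $\cO_K$ be a henselian discrete valuation ring of residue characteristic $p$, with its canonical log structure.
\begin{enumerate}[(a)]
\item Passing to the generic fiber is an equivalence from dual representable log $p$-divisible groups over $\cO_K$ to $p$-divisible groups over $K$ with semistable reduction.
\item If $\cO_K$ is complete of mixed characteristic with perfect residue field, the Tate module identifies these with the semistable $\Z_p$-representations with Hodge--Tate weights in $\{0,1\}$.
\end{enumerate}
\end{mainthm}

\subsection{The general case: local systems of constant type}

Over our base $S$, the Tate module is a functor
\[T_p\colon\btf\to\Loc(U_\Q)\]
to local systems of finite free $\Z_p$-modules. We say that a local system \emph{extends} if it lies in the essential image.
\begin{itemize}
\item[$\bigstar$] Can one decide whether a local system extends from its restrictions to discretely valued fields?
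\end{itemize}

There are two necessary conditions of this kind. For a generic point $\eta$ of $S_0$, let $\cO_\eta$ be the completed local ring of $S$ at $\eta$ and let $K_\eta$ be its fraction field. A local system $T$ defines a $p$-divisible group over each $K_\eta$. We call $T$ \emph{generically semistable} if this group has good reduction whenever $\eta\in U$ and semistable reduction whenever $\eta\notin U$. We call $T$ \emph{admissible} if the same holds after replacing $K_\eta$, for $\eta\notin U$, by a finite tame extension. Proposition \ref{p.imperfect} translates these notions into $p$-adic Hodge theory.

For the second condition, let $s$ be a closed point of $S_0$ and fix an algebraic closure $k$ of its residue field. A \emph{lift} of $s$ is a morphism $w\colon\Spec\cO_L\to S$, with $L$ finite over $W(k)[1/p]$, which extends $\Spec k\to S$ and maps $\Spec L$ into $U$. It gives a representation $T_w$ of the Galois group of $L$.

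Let $C$ be a completed algebraic closure of $L$, and suppose that $T_w$ is Hodge--Tate with weights in $\{0,1\}$. By \cite[Thm.~B]{SW13} there is a unique $p$-divisible group $G_w$ over $\cO_C$ with Tate module $T_w$ whose Hodge--Tate subspace is the weight $1$ part of $T_w\otimes C$. The \emph{type} of $T_w$ is the Ekedahl--Oort type of the special fiber of $G_w$, that is, the isomorphism class of $G_w[p]\otimes k$. When $T_w$ is semistable, this is the $p$-kernel of the special fiber of the classical part of the group given by Theorem \ref{A}.

\begin{mainthm}\label{B}
\begin{enumerate}[(a)]
\item The functor $T_p\colon\btf\to\Loc(U_\Q)$ is fully faithful.
\item A local system $T$ extends if and only if it is admissible and, for every closed point $s$ of $S_0$, the representations $T_w$ at the lifts $w$ of $s$ are Hodge--Tate with weights in $\{0,1\}$ and all have the same type.
\item An object $H$ of $\btf$ is dual representable if and only if $(T_pH)_w$ is semistable for every lift $w$ of every closed point of $S_0$.
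\end{enumerate}
\end{mainthm}

Thus $\btd$ is equivalent to the category of admissible local systems which are semistable with weights in $\{0,1\}$ at all lifts, with a type depending only on the closed point. In two situations no condition at the lifts is needed.

\begin{mainthm}\label{C}
\begin{enumerate}[(a)]
\item Let $T$ be admissible. Suppose that at each generic point of $S_0$ the reduction of $T$, or its Cartier dual, has dimension at most $1$. Then $T$ extends. In particular, every admissible local system of rank at most $3$ extends.
\item If $S$ satisfies $(\ast)$, every generically semistable local system extends. If in addition the scheme $S$ is regular and $U=S[1/p]$, then $T_p$ is an equivalence from $\btd$ to the category of generically semistable local systems.
\end{enumerate}
\end{mainthm}

Both bounds are sharp.

\begin{mainthm}\label{D}
Let $S=\Spec R$, where $R$ is a complete regular local ring with algebraically closed residue field of characteristic $p$.
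\begin{enumerate}[(a)]
\item Suppose that $p$ is invertible on $U$ and that $(\ast)$ fails. Then there is a local system $T$ on $\Spec R[1/p]$ which has good reduction at all generic points of $S_0$ and at all lifts, and which does not extend.
\item Suppose that $R=\cO_L[[y]]$, that $U=S[1/p]$, and that $L$ has absolute ramification index $e\geq p$. Then there is such a $T$ of rank $4$ for which no lattice in $T\otimes\Q$ extends.
\end{enumerate}
\end{mainthm}

We do not treat bases of characteristic $p$, and we do not claim that $(\ast)$ is necessary when $S$ is singular.

\subsection{Comparison with earlier work}

Liu and Moon \cite{LM} showed that crystalline local systems with weights in $\{0,1\}$ on a smooth base with $e<p-1$ come from $p$-divisible groups. Vasiu and Zink \cite{VZ} studied the regular schemes over which all $p$-divisible groups extend from codimension one.

For semistable formal schemes, Du, Liu, Moon and Shimizu \cite{DLMS} describe semistable local systems by analytic log prismatic $F$-crystals. Diaz-Wahl \cite[Prop.~3.5]{DW} shows that those of height one are vector bundles when $e<p-1$. Together with Inoue's Dieudonn\'e theory \cite{Ino25}, this gives the analogue of Theorem \ref{C}(b) for such bases. That theorem adds arbitrary toric singularities, unequal multiplicities and horizontal boundary components.

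For arbitrary ramification, the closest result is due to Guo \cite[Cor.~F]{Guo}. On a regular scheme of finite type over a $p$-adic ring of integers, without log structure, he shows that a $p$-divisible group given outside codimension two extends exactly when an associated coherent prismatic $F$-crystal is locally free. Our Proposition \ref{p.criterion} is a logarithmic counterpart of this criterion. The main new point of Theorem \ref{B} is that local freeness is detected by a finite invariant of the Galois representations at the lifts. To our knowledge this is new even for a smooth base with trivial log structure.

Part (a) of Theorem \ref{B} follows formally from the one-dimensional case; compare \cite[\S4]{Ino23}. Lemma \ref{l.tame} is a form of a result of Kato \cite[4.1]{Kat23}, and the correspondence in Lemma \ref{l.dvr}(a) is mentioned in the introduction of \cite{WZ}. Theorem \ref{D}(a) adapts the counterexamples of \cite{VZ}. Part (b) deforms the example of Raynaud, Ogus and Gabber \cite[\S6]{dJO}.

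Several of our tools are borrowed. Breuil--Kisin modules are constructed by intersection in \cite{LM,DLMS}, and Proposition \ref{p.module} is close to \cite[Thm.~E]{Guo}. We also use Cox's homogeneous coordinates \cite{Cox}, Oort's argument that Ekedahl--Oort strata contain no complete curves \cite{Oort}, and the idea of Fedder's criterion \cite{Fed}.

Section \ref{s.general} collects facts on log $p$-divisible groups, and Section \ref{s.reduction} reduces the extension problem to complete regular local rings. Section \ref{s.obstruction} expresses the obstruction as the failure of a module to be free. Theorem \ref{B} is proved in Section \ref{s.type}, and Theorems \ref{C} and \ref{D} in Section \ref{s.consequences}.

\section{General results}\label{s.general}

\subsection{Root covers}

Write $\fin$ for the category of abelian sheaves on the Kummer log flat site of $S$ which are locally classical finite locally free group schemes.

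Let $R$ be a noetherian strictly local ring with an fs log structure. Choose a chart $P$ which maps isomorphically to the characteristic monoid at the closed point. For $N\geq1$ put
\[R_N=R\otimes_{\Z[P]}\Z[\tfrac1NP].\]
This is a local ring with the same residue field as $R$. It is graded by $\frac1NP^\gp/P^\gp$, with $R$ in degree zero. It is a Kummer log flat torsor over $R$ under the corresponding diagonalizable group $\Gamma_N$.

Every object of $(\mathrm{fin}/R)_{\mathrm f}$ becomes classical over some $R_N$ \cite[2.6]{Kat23}. By descent, the objects which become classical over a given $R_N$ are the finite locally free group schemes over $R_N$ with a compatible grading of their Hopf algebra. If $R$ is log regular, so is $R_N$ \cite[Lemma 4.3]{Ino23}, and then $R_N$ is a normal domain.

Assume that the residue field has characteristic $p$, and let $k$ be an algebraic closure of it. For a log $p$-divisible group $H$ over $R$, the closed fibers of the $H[p^n]$ form a $p$-divisible group $H_k$ over $k$. It carries an action of $\varprojlim\Gamma_N=\Gamma_p\times\Gamma'$, where $\Gamma_p$ is pro-infinitesimal and $\Gamma'=\Hom(P^\gp,\prod_{\ell\ne p}\Z_\ell(1))$.

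\begin{lem}\label{l.tame}
The group $\Gamma'$ acts on $H_k$ through a finite quotient. It acts trivially if and only if $H$ is dual representable. In particular, $H$ becomes dual representable over $R_N$ for some $N$ prime to $p$.
\end{lem}

\begin{proof}
The graded algebra of $H_k^\circ[p^n]$ is generated by homogeneous lifts of a basis of its cotangent space, and this space does not depend on $n$. So the action on $H_k^\circ$ factors through some $\Gamma_N$. An automorphism of a $p$-divisible group over an artinian local $k$-algebra is determined by its special fiber. Hence $\Gamma_p$ acts trivially on $H_k^\circ$. It also acts trivially on $H_k^\et$. The group $\Gamma'$ acts on $H_k^\et$ through a finite quotient, because $\mathrm{GL}_r(\Z_p)$ has an open pro-$p$ subgroup. Since $H_k=H_k^\circ\times H_k^\et$ canonically, the first assertion follows.

By \cite[Prop.~2.7(3)]{Kat23}, $H$ is dual representable if and only if all $H[p^n]^\circ$ and $H[p^n]^\et$ are classical. A graded finite free $R_N$-module descends to $R$ if and only if its closed fiber lies in degree zero. This gives the second assertion.
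\end{proof}

We also use Kato's classification over a noetherian henselian local ring with such a chart; see \cite[Thm.~3.1]{Kat23} and \cite[\S3.2]{BWZ}. A dual representable $H$ is an extension of the classical group $H^\et$ by the classical group $H^\circ$. It is the Baer sum of a classical extension $H^\cl$ and an extension pushed out, through the multiplicative part $H^\mu$, from the Kummer extensions of the chart. A compatible system of $p$-power roots of the chart splits the Kummer extensions. It therefore gives compatible isomorphisms
\begin{equation}\label{e.kato}
H[p^n]\cong H^\cl[p^n]\quad\text{over }R_{p^n}
\end{equation}
which are the identity on the connected and \'etale parts. Changing the roots changes these isomorphisms by a homomorphism $H^\et\to H^\mu$.

\subsection{Discrete valuation rings}

Let $\cO_K$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$ and its canonical log structure.

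\begin{lem}\label{l.dvr}
\begin{enumerate}[(a)]
\item The generic fiber functor identifies log $p$-divisible groups over $\cO_K$ with the $p$-divisible groups over $K$ that acquire semistable reduction over a finite tame extension.
\item For each such $H$ there is an $l$ prime to $p$ such that $H$ becomes dual representable over every extension of discrete valuation rings whose ramification index is divisible by $l$.
\item If the residue field $k$ is algebraically closed, then $T_pH$ is Hodge--Tate with weights in $\{0,1\}$, and its type is $H_k[p]$.
\end{enumerate}
\end{lem}

\begin{proof}
Dual representability is \'etale local. So Lemma \ref{l.tame} shows that $H$ becomes dual representable over some $\cO_K[\pi^{1/l}]$ with $l$ prime to $p$, and (b) follows. A finite tame Galois extension of $K$ defines a Kummer \'etale Galois cover of $\cO_K$. Thus (a) follows from Theorem \ref{A}(a) by descent.

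For (c) we may assume that $H$ is dual representable. Then $T_pH$ is Hodge--Tate with weights in $\{0,1\}$ by Theorem \ref{A}(b). Its weight $1$ part is that of $T_pH^\circ$, and the same holds for $T_pH^\cl$. So \eqref{e.kato} identifies the associated group over $\cO_C$ with $H^\cl\otimes\cO_C$.
\end{proof}

The next statement is not used in the proofs of our theorems. It expresses the condition at the generic points of $S_0$ through the period rings of \cite{Bri}. Its analogue for good reduction and crystalline representations is \cite[Thm.~6.10]{BT}.

\begin{prop}\label{p.imperfect}
Suppose that $p>2$ and that the residue field of $K$ has a finite $p$-basis. A $p$-divisible group over $K$ has semistable reduction if and only if its Tate module $T$ is semistable with Hodge--Tate weights in $\{0,1\}$.
\end{prop}

\begin{proof}
Suppose that $T=T_pH$ with $H$ dual representable. By Kato's classification, $T$ is a subquotient of $T_pH^\cl\oplus(T_\pi\otimes T_pH^\et)$, where $T_\pi$ is the Kummer extension of $\pi$. So $T$ is semistable with the stated weights.

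Conversely, put $V=T[1/p]$. Let $N_D$ be the monodromy operator of $D=D_{\rm st}(V)$, and let $t$ be Fontaine's period. The endomorphism $N_D\otimes t$ of $D\otimes B_{\rm st}$ commutes with Frobenius, monodromy and the connection. It preserves $\mathrm{Fil}^0$, since the filtration on $D_K$ has only two consecutive jumps. So it restricts to a morphism $\nu\colon V(1)\to V$, functorial in $V$, which vanishes exactly when $V$ is crystalline.

The image of $\nu$ has weight $1$ and $V/\ker\nu$ has weight $0$. Hence $\im\nu\subseteq\ker\nu$. Both $\ker\nu$ and $\coker\nu$ are crystalline. By \cite[Thm.~6.10]{BT}, the lattices induced by $T$ in
\[\im\nu\to\ker\nu\to\coker\nu\to V/\ker\nu\]
come from $p$-divisible groups $H^\mu\to H^\dagger\to H^\ddagger\to H^\et$ over $\cO_K$. The first group is multiplicative and the last is \'etale.

A homomorphism from a finite group of multiplicative type has flat kernel. So the first arrow is a closed immersion, and dually the last is faithfully flat. By Tate's theorem \cite[Thm.~4]{Tate}, $H^\dagger/H^\mu$ is the kernel of $H^\ddagger\to H^\et$. This is de Jong's definition of semistable reduction.
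\end{proof}

\section{Reduction to regular local rings}\label{s.reduction}

By Lemma \ref{l.dvr} and Tate's theorem, $T_p$ is fully faithful over each $\cO_\eta$. A local system is admissible exactly when it extends over each $\cO_\eta$. We denote these extensions by $H_\eta$.

We shall use log purity \cite[Thm.~7.6]{Ill}: finite \'etale covers of $U_\Q$ extend uniquely to finite Kummer \'etale covers of $S[1/p]$. Thus every local system extends over $S[1/p]$.

\subsection{Full faithfulness and localization}

\begin{lem}\label{l.local}
\begin{enumerate}[(a)]
\item Let $F,F'\in\fin$. A homomorphism $F\to F'$ over $U_\Q$ which extends over every $\cO_\eta$ extends uniquely over $S$. In particular, $T_p$ is fully faithful.
\item An admissible local system extends if it extends over the strict localization of $S$ at each closed point of $S_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \'etale descent and a limit argument, we may assume that $S=\Spec R$ is strictly local. Choose $N$ such that $F$ and $F'$ are classical over $R_N$. The map of Hopf algebras is a matrix over $\Frac R_N$. It is integral at the height one primes containing $p$ by hypothesis. It is integral at the other height one primes because both groups are \'etale there. Since $R_N$ is normal, the matrix has entries in $R_N$. It respects all the structures because it does so generically.

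(b) Fix $n$. The $p^n$-torsion of the extension over the strict localization at $s$ spreads out to an \'etale neighborhood of $s$. After removing the components of $V(p)$ which miss the chosen point, it agrees with $H_\eta[p^n]$ at all generic points of $V(p)$. These neighborhoods, together with $S[1/p]$, cover $S$. By (a), the local objects glue to some $F_n\in\fin$, and the natural maps between the $T/p^n$ extend. The sequences $0\to F_n\to F_{n+m}\to F_m\to0$ are exact, since they are exact on $S[1/p]$ and on the given strict localizations.
\end{proof}

\subsection{The canonical lattices}\label{s.lattices}

Let $S=\Spec R$ be strictly local of residue characteristic $p$, and let $T$ be admissible. Given $n$, choose $N$ such that
\begin{itemize}
\item $T/p^n$ extends to a finite \'etale group $\Spec\cA$ over $R_N[1/p]$;
\item each $H_\eta[p^n]$ becomes a classical group $\Spec\cA_\eta$ over $R_N\otimes_R\cO_\eta$.
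\end{itemize}
For an $R_N$-algebra $D$, define
\[
B_n(D)=\ker\Bigl(\cA\otimes_{R_N}D\to\bigoplus_\eta\bigl(\cA_\eta[1/p]/\cA_\eta\bigr)\otimes_{R_N}D\Bigr).
\]
This commutes with flat base change in $D$.

Suppose that $D$ is a noetherian normal domain of characteristic zero, and that every minimal prime of $D/p$ lies over some $\eta$. The rings $D/p^j$ have no embedded primes. So $B_n(D)$ consists of the elements of $\cA\otimes D$ which are integral at these minimal primes, for the lattices induced by the $\cA_\eta$.

\begin{lem}\label{l.lattice}
Suppose that for each $n$ there is an $N$ such that $B_n(R_N)$ is finite free. Then $B_n(R_N)$ is the Hopf algebra of an object of $\fin$ extending $T/p^n$, and the natural maps between the $T/p^n$ extend. If the closed fibers form a $p$-divisible group, then $T$ extends.
\end{lem}

\begin{proof}
The module $B_n(R_N)$ is graded, being the kernel of a graded map. By flat base change it induces $\cA$ and the $\cA_\eta$. So all structure maps extend, by normality of $R_N$. A complex of finite locally free group schemes over a local ring is short exact if its closed fiber is.
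\end{proof}

\subsection{Homogeneous coordinates}\label{s.cox}

Keep $R$ and $T$ as above. Let $k$ be an algebraic closure of the residue field, and put $W=W(k)$. Choose a flat local extension $R\to R'$, with $R'$ complete noetherian and $R'/\mathfrak m_RR'=k$. Then $R'$ is log regular, so \cite[Thm.~3.2]{Kat94} gives
\[R'=W[[P\times\N^c]]/(E),\]
where $E$ has constant term $p$. By flatness over $\Z_{(p)}$, the series $E$ is not divisible by $p$.

Let $v_1,\dots,v_b\colon P\to\N$ be the primitive linear forms defining the facets of $P$. The elements $\alpha\in P$ with $v_i(\alpha)>0$ generate a height one prime $\mathfrak q_i$ of $R$, and these primes define the components of $S\setminus U$ \cite[\S7]{Kat94}. Choose positive integers $l_i$ prime to $p$, and embed $P$ in $\N^b$ by $(l_iv_i)_i$. Then $P=P^\gp\cap\N^b$. Put $d=b+c$ and
\[\tilde R=W[[\N^b\times\N^c]]/(E)=W[[x_1,\dots,x_d]]/(E),\]
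with the log structure defined by $x_1,\dots,x_b$. This is a regular local ring of characteristic zero with parameters $x_1,\dots,x_d$.

The map $\Spec\tilde R\to\Spec R$ is flat over $U$, because $\Z[P^\gp]\to\Z[\Z^b]$ is flat. For $i\leq b$, the module $R'/\mathfrak q_iR'$ is a direct summand of $\tilde R/x_i$. So $(x_i)$ lies over $\mathfrak q_i$, with ramification index $l_i$. Consequently every minimal prime of $\tilde R/p$ lies over a minimal prime of $R/p$.

\begin{prop}\label{p.cox}
If the pullback of $T$ extends over $\tilde R$, then $T$ extends over $R$.
\end{prop}

\begin{proof}
Let $\tilde H$ be the extension over $\tilde R$. The ring $D_N=R\otimes_{\Z[P]}\Z[\frac1N\N^b]$ is graded by $\Lambda_N=\frac1N\Z^b/\frac1NP^\gp$, with $R_N$ in degree zero. Let $\mathfrak o$ be its maximal ideal generated by $\mathfrak m_R$ and the nontrivial monomials. The root cover $\tilde R_N$ is faithfully flat over $(D_N)_{\mathfrak o}$.

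A homogeneous element of a graded $D_N$-module which vanishes after base change to $\tilde R_N$ is zero. Indeed, its annihilator contains a homogeneous element outside $\mathfrak o$. Such an element has degree zero, so it is a unit of $R_N$.

Fix $n$ and take $N$ sufficiently divisible. At each minimal prime of $\tilde R/p$, the group $\tilde H$ is the pullback of some $H_\eta$, by full faithfulness. So \S\ref{s.lattices} identifies the Hopf algebra of $\tilde H[p^n]$ with
\[B_n(\tilde R_N)=B_n(D_N)\otimes_{D_N}\tilde R_N .\]
Choose a basis consisting of homogeneous elements of $B_n(D_N)$. By the previous paragraph it is a $D_N$-basis of $B_n(D_N)$. In such bases, the Hopf structures and the transition maps have homogeneous coefficients in $D_N[1/p]$. These coefficients lie in $D_N$, again by the previous paragraph.

It follows that the Hopf algebras of the $\tilde H_k[p^n]$ are compatibly graded by the $\Q$-vector space $\Lambda=\varinjlim\Lambda_N$. In other words, the integral group scheme $\Spec k[\Lambda]$ acts on $\tilde H_k$. The endomorphism ring of a $p$-divisible group over an algebraically closed field does not grow under field extension. So the universal automorphism over $k[\Lambda]$ is constant, and the action is trivial.

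After replacing $N$ by a multiple, our basis therefore has degree zero. It is then an $R_N$-basis of $B_n(R_N)$, which is the degree zero part of $B_n(D_N)$. The closed fiber becomes $\tilde H_k[p^n]$ over $k$, so Lemma \ref{l.lattice} applies.
\end{proof}

Over a base of the form $\tilde R$, call a local system \emph{prepared} if it is generically semistable and the inertia group of each boundary component not contained in $V(p)$ acts through a pro-$p$ group. The pullback of $T$ is prepared for suitable $l_i$. For the components inside $V(p)$ this follows from Lemma \ref{l.dvr}(b). For the others, the inertia group is $\hat\Z(1)$, and the prime-to-$p$ part of its image is finite. If $T$ is generically semistable, we may take $l_i=1$ whenever $p\in\mathfrak q_i$.

\section{Obstruction to extending local systems}\label{s.obstruction}

From here until the end of \S\ref{s.grass}, the field $k$ is algebraically closed and
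\[\fS=W[[x_1,\dots,x_d]],\qquad A=\fS/p,\qquad R=\fS/E.\]
Here $E$ has constant term $p$ and is not divisible by $p$. The log structure is defined by $x_1,\dots,x_b$, and $T$ is a prepared local system of rank $r$.

The Frobenius lift $\varphi$ with $\varphi(x_i)=x_i^p$ is finite and faithfully flat, and $(\fS,(E))$ is a prism. The letter $\fp$ runs over the minimal primes over $(p,E)$. We write $\fS_\fp$ for the \emph{completed} local ring at $\fp$. The rings $\cO_\fp=\fS_\fp/E$ are the rings $\cO_\eta$ considered before.

Let $\fS_\infty$ and $\fS_{\fp,\infty}$ be the $(p,E)$-completed perfections. Their quotients $R_\infty$ and $\cO_{\fp,\infty}$ by $E$ are perfectoid. They are obtained from $R$ and $\cO_\fp$ by adjoining $p$-power roots of all the $x_i$ and completing. Completion preserves flatness over a noetherian ring. Hence $\fS\to\fS_\infty$ and all $R_{p^j}\to R_\infty$ are faithfully flat.

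\subsection{Dieudonn\'e theory}

Over any of these prisms, a \emph{Kisin module} is a finitely generated module $M$ with linear maps $\Phi\colon\varphi^*M\to M$ and $\Psi\colon M\to\varphi^*M$ whose two composites are multiplication by $E$. We do not require $M$ to be free. We use the following known results, in which $^\wedge$ denotes $p$-adic completion.

\begin{enumerate}[(D1)]
\item Local systems on $R_\infty[1/p]$ are anti-equivalent to finite projective \'etale $\varphi$-modules over $\fS[1/E]^\wedge$, and also to those over $\fS_\infty[1/E]^\wedge$. The same holds for $\cO_{\fp,\infty}$, compatibly with base change. For a perfectoid algebra $\cO$, the sections of the local system over $\cO[1/p]$ are the $\varphi$-equivariant maps from the module to $W(\cO^\flat[1/E])$. See \cite[\S3]{BS23}.

\item A $p$-divisible group $G$ over a quasi-syntomic ring has a contravariant prismatic Dieudonn\'e crystal $M(G)$, compatible with base change. Over a perfectoid ring, its value on the perfect prism gives an anti-equivalence with finite projective Kisin modules. Over $R$, its value on $\fS$ gives an anti-equivalence with finite free Kisin modules. The determinant of $\Phi$ is a unit times $E^{\dim G}$, and $M(G)[1/E]^\wedge$ corresponds to $T_pG$ under (D1). See \cite[\S4 and Thm.~5.12]{ALB} and \cite[Thms.~14.4.1 and 17.5.2]{SW20}.

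\item Let $C/\Q_p$ be complete and algebraically closed, put $\Ainf=W(\cO_C^\flat)$, and let $G$ be a $p$-divisible group over $\cO_C$. Then $T_pG=\Hom_\varphi(M(G),\Ainf)$. The linear forms $t\mapsto\theta\varphi(t(y))$, for $y\in M(G)$, are the components of the Hodge--Tate map. Their common kernel in $T_pG\otimes C$ is the Hodge--Tate subspace, which has dimension $\dim G$. This subspace and $T_pG$ determine $G$. See \cite[Thm.~B]{SW13} and \cite[Thm.~14.4.1]{SW20}.
\end{enumerate}

\subsection{The Kisin module of a local system}

Let $\cM$ be the \'etale $\varphi$-module of $T$ over $\fS[1/E]^\wedge$. Let $\fM_\fp$ be the value of $M(H_\fp^\cl)$ on $\fS_\fp$. If $\fp R=(x_i)$ is a boundary component, the classical part is taken for the chart $x_i$. Otherwise $H_\fp^\cl=H_\fp$. By \eqref{e.kato}, (D1) and (D2), we have an identification
\[\fM_\fp[1/E]^\wedge=\cM\otimes\fS_\fp[1/E]^\wedge.\]
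Put
\[
M_n=\{y\in\cM/p^n: y\in\fM_\fp/p^n\text{ for all }\fp\},\qquad \fM=\fM(T)=\varprojlim M_n\subseteq\cM .
\]

\begin{lem}\label{l.unit}
Let $\delta\in\fS\setminus p\fS$ satisfy $\varphi(\delta)=uE^j\delta$, with $u\in\fS^\times$ and $j\in\Z$. Then $\delta$ is a unit.
\end{lem}

\begin{proof}
The map $\varphi$ multiplies the order in $(x_1,\dots,x_d)$ by $p$, while $E$ has order zero. So $\delta(0)\neq0$. Comparing the $p$-adic valuations of the constant terms gives $j=0$. Modulo $p$ we then find that $\delta^{p-1}$ is a unit.
\end{proof}

Determinants of finitely generated $\fS$-modules are defined as reflexive hulls of top exterior powers. They are free of rank one and commute with $\varphi^*$.

\begin{prop}\label{p.module}
The module $\fM$ is a torsion-free Kisin module. It satisfies $\fM[1/E]^\wedge=\cM$ and $\fM\otimes\fS_\fp=\fM_\fp$ for all $\fp$.
\end{prop}

\begin{proof}
The rings $\fS/(p^n,E^j)$ have no embedded primes. Hence
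\begin{equation}\label{e.hartogs}
\fS/p^n=(\fS/p^n)[1/E]\cap\prod_\fp\fS_\fp/p^n .
\end{equation}
Embed $\cM/p^n$ in some $(\fS/p^n)[1/E]^m$. Multiply the embedding by a power of $E$ so that each $\fM_\fp/p^n$ maps into $(\fS_\fp/p^n)^m$. By \eqref{e.hartogs}, $M_n$ is then contained in $(\fS/p^n)^m$, so it is finitely generated. Clearly $M_n[1/E]=\cM/p^n$. The flat functor $\varphi^*$ commutes with the intersection defining $M_n$, so $M_n$ is a Kisin module.

The cokernel $Q$ of $M_n\to M_1$ is a Kisin module killed by $p$ and by some $E^j$. Then $E^{j+1}=\Psi E^j\Phi$ kills $\varphi^*Q$. If $j\geq3$, we have $p(j-1)\geq j+1$, so $\varphi(E^{j-1})$ kills $\varphi^*Q$. By faithful flatness, $E^{j-1}$ then kills $Q$. Thus $E^2Q=0$ for every $n$.

Finitely generated $\fS$-modules are linearly compact. So every element of $E^2M_1$ lifts to $\fM$. The kernel of $\fM\to M_1$ is $p\fM$, and hence
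\[E^2M_1\subseteq\fM/p\subseteq M_1 .\]
Being $p$-adically separated, $\fM$ is finitely generated, and $\fM[1/E]^\wedge=\cM$. The module $\fM$ is torsion-free, and it inherits $\Phi$ and $\Psi$ because $\varphi$ is finite free. The sequence $(p,E)$ is regular on $\fM$, so $\fM\otimes\fS_\fp$ is free.

Apply the same construction to the duals of $\cM$ and of the $\fM_\fp$, with Frobenius the transpose of $\Psi$. This gives a Kisin module $\fM'$. By \eqref{e.hartogs}, evaluation is a pairing $\fM\times\fM'\to\fS$. It satisfies
\[\langle\Phi(1\otimes y),\Phi(1\otimes y')\rangle=E\varphi\langle y,y'\rangle.\]
Its discriminant $\delta$ is not divisible by $p$. On both modules $\det\Phi$ divides $E^r$, and $E$ is prime. So Lemma \ref{l.unit} shows that $\delta$ is a unit. Up to a unit, $\delta$ is the product of the determinants of $\fM\otimes\fS_\fp\to\fM_\fp$ and $\fM'\otimes\fS_\fp\to\fM_\fp^\vee$. Both maps are therefore isomorphisms.
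\end{proof}

In particular, $\det\Phi$ is a unit times $E^a$, where $a=\dim H_\fp^\cl$ for every $\fp$. We call $a$ the \emph{dimension} of $T$. The Cartier dual $T^\vee(1)$ is prepared of dimension $r-a$.

\begin{prop}\label{p.criterion}
The following are equivalent.
\begin{enumerate}[(i)]
\item The local system $T$ extends.
\item There is a free Kisin module $M_\infty$ over $\fS_\infty$, together with an identification $M_\infty[1/E]^\wedge=\cM\otimes\fS_\infty[1/E]^\wedge$, such that $M_\infty\otimes\fS_{\fp,\infty}=\fM_\fp\otimes\fS_{\fp,\infty}$ for all $\fp$.
\item The module $\fM$ is free.
\end{enumerate}
When they hold, the extension is dual representable.
\end{prop}

\begin{proof}
Since $T$ is prepared, we can take $N$ to be a power $p^j$ in \S\ref{s.lattices}. This follows from \eqref{e.kato}, Abhyankar's lemma and Zariski--Nagata purity.

Assume (i), and let $H$ be the extension. The Hopf algebra of $H[p^n]$ over a sufficiently large $R_N$ is $B_n(R_N)$. It equals $B_n(R_{p^j})\otimes R_N$, since $R_{p^j}\to R_N$ is flat. So $\Gamma'$ acts trivially on $H_k$, and $H$ is dual representable. By \eqref{e.kato}, $H$ gives a classical $p$-divisible group over $R_\infty$, whose Dieudonn\'e module satisfies (ii).

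Assume (ii). By (D2) we obtain a $p$-divisible group $G$ over $R_\infty$ with Tate module $T$, which agrees with $H_\fp$ over each $\cO_{\fp,\infty}$. The map $R_\infty/p\to\prod\cO_{\fp,\infty}/p$ is injective, by flat base change from $R$. So the Hopf algebra of $G[p^n]$ is
\[B_n(R_\infty)=B_n(R_{p^j})\otimes R_\infty.\]
Faithful flatness and Lemma \ref{l.lattice} give (i).

Still assuming (ii), base change \eqref{e.hartogs} and the definition of $M_n$ to $\fS_\infty$. This gives $M_n\otimes\fS_\infty=M_\infty/p^n$. So $M_n$ is free over $\fS/p^n$ and the transition maps are surjective, which proves (iii). Finally, (iii) implies (ii) by Proposition \ref{p.module}.
\end{proof}

\subsection{The non-free locus}

Let $J$ be the ideal of those $f\in\fS$ for which multiplication by $f$ on $\fM$ factors through a finite free module. It is the annihilator of the cokernel of $\fM^\vee\otimes\fM\to\mathrm{End}(\fM)$. So $V(J)$ is the non-free locus of $\fM$, and the corresponding ideal for $\varphi^*\fM$ is $\varphi(J)\fS$. Since $\Psi f\Phi=Ef$, we obtain
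\begin{equation}\label{e.J}
EJ\subseteq\varphi(J)\fS .
\end{equation}

\begin{prop}\label{p.J}
The ideal $J$ contains a power of $(p,E)$ and is contained in no $\fp$.
\end{prop}

\begin{proof}
By Proposition \ref{p.module}, $\fM$ is free at each $\fp$ and at each prime containing $p$ but not $E$. So $E^j\in J+(p)$ for some $j$. It remains to show that the set $Z$ of maximal ideals of $\fS[1/p]$ containing $J$ is empty. We view maximal ideals as points of the open unit polydisc, on which $\varphi$ induces a surjective map.

On $Z$ we have $|E|^j\leq|p|$. If $E(z)\ne0$, then $\Phi$ is an isomorphism at $z$, so $z\in Z$ if and only if $\varphi(z)\in Z$.

Suppose that $z_0\in Z$ and $E(z_0)=0$. Choose points $z_n$ with $\varphi(z_n)=z_{n-1}$. For $n\geq1$ we have $\varphi^n(E)=E^{p^n}+pu_n$, and the constant terms show that $u_n$ is a unit. Hence $|E(z_n)|=|p|^{1/p^n}$. All $z_n$ therefore lie in $Z$, which contradicts $|E|^j\leq|p|$.

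So $E$ has no zero on $Z$, and $\varphi(Z)\subseteq Z$. Suppose that $Z$ contains a point $z$. The points $\varphi^n(z)$ tend to the origin, so $J\subseteq(x_1,\dots,x_d)$. Let $o\geq1$ be the least order in $(x_1,\dots,x_d)$ of an element of the nonzero ideal $J$. Then \eqref{e.J} gives $o\geq po$, a contradiction.
\end{proof}

\section{Local systems of constant type}\label{s.type}

\subsection{Specialization at lifts}

The module $\fM$ was built from the generic points of $V(p)$. We first show that it also computes the groups $G_w$.

Let $\overline K$ be an algebraic closure of $K=\Frac R$, and let $\overline T$ be the fiber of $T$ at $\overline K$. Let $R^+$ be the integral closure of $R$ in $\overline K$. Its $p$-adic completion $\cR$ is perfectoid. A choice $\iota$ of compatible $p$-power roots of the $x_i$ in $R^+$ defines a map $R_\infty\to\cR$. By (D1), each $t\in\overline T$ then gives a map
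\[t_\iota\colon\cM\to W(\cR^\flat[1/E]).\]

\begin{lem}\label{l.invariant}
For $y\in\fM$ and $t\in\overline T$, the element $t_\iota(y)$ lies in $W(\cR^\flat)$. The element $\lambda(y,t)=\theta\varphi(t_\iota(y))$ of $\cR$ does not depend on $\iota$. Consequently $g\lambda(y,t)=\lambda(y,gt)$ for all $g\in\mathrm{Gal}(\overline K/K)$.
\end{lem}

\begin{proof}
Let $\sigma$ run over the $R$-embeddings of $\overline K$ in completed algebraic closures $C$ of the fields $\Frac\cO_\fp$. The map $\cR/p\to\prod_\sigma\cO_C/p$ is injective, because $R$ is normal. So the first two assertions may be checked after applying each $\sigma$.

Fix $\sigma$ and put $G=H_\fp^\cl\otimes\cO_C$. The choice $\iota$ gives a morphism of prisms $\alpha\colon\fS_\fp\to\Ainf$ over $\cO_\fp$, and hence an image $y_\alpha\in M(G)$ of $y$. By \eqref{e.kato} it also gives an isomorphism $j_\iota\colon\overline T\to T_pG$. By construction,
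\[\sigma(t_\iota(y))=j_\iota(t)(y_\alpha)\in\Ainf.\]
This proves the first assertion.

Let $\iota'$ be a second choice, giving $\alpha'$. The difference $j_\iota(t)-j_{\iota'}(t)$ lies in $T_p(H_\fp^\mu)$, and is zero if $\fp$ is not a boundary component. The forms in (D3) vanish on $T_p(H_\fp^\mu)$, since $\Phi$ is divisible by $E$ for a multiplicative group.

It remains to compare $y_\alpha$ and $y_{\alpha'}$. Let $\epsilon=(1,\zeta_p,\dots)\in\cO_C^\flat$ and $\mu=[\epsilon^{1/p}]-1$, so that $\theta\varphi(\mu)=0$. The ring $\Ainf/\mu$ is a $p$-complete, $p$-torsion-free $\delta$-ring in which $\ker\theta$ generates $(p)$. It is thus a prism over $\cO_\fp$.

We claim that $\alpha$ and $\alpha'$ induce the same map to $\Ainf/\mu$. The induced maps agree on the $x_i$, whose images differ by powers of $[\epsilon]$. They agree modulo $p$, because $\theta\alpha=\theta\alpha'$. Hence they agree modulo $p^n$ on $p^n$-th powers. The ring $\fS_\fp/p^n$ is generated by the $x_i$ and the $p^n$-th powers, which proves the claim.

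The crystal property now gives $y_\alpha\equiv y_{\alpha'}$ modulo $\mu M(G)$. So $\lambda$ is independent of $\iota$. The last assertion follows from $g(t_\iota(y))=(gt)_{g\iota}(y)$.
\end{proof}

Let $w\colon R\to\cO_L$ be a lift, and extend it to a map $R_\infty\to\cO_C$. By Proposition \ref{p.J}, $\fM\otimes\Ainf$ is a vector bundle on the punctured spectrum of $\Ainf$. Such a bundle is free \cite[Lemma 4.6]{BMS}. So its global sections form a free Kisin module $M_w$ over $\Ainf$.

\begin{prop}\label{p.special}
If $T_w$ is Hodge--Tate with weights in $\{0,1\}$, then $M_w\cong M(G_w)$.
\end{prop}

\begin{proof}
Let $G$ be the $p$-divisible group over $\cO_C$ with module $M_w$. It has Tate module $T_w$ and dimension $a$. Fix $\iota$ and extend $R_\infty\to\cO_C$ to $\cR$. The module $M_w[1/p]$ is generated by $\fM$. So, by (D3), the Hodge--Tate subspace of $G$ is the common kernel of the specializations $T_w\to C$ of the forms $\lambda(y,-)$.

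Every element of the Galois group of $L$ is induced by an element of the decomposition group of $\ker(R^+\to\cO_C)$. By Lemma \ref{l.invariant}, the specialized forms are therefore Galois equivariant. Hence they kill the weight $1$ part of $T_w\otimes C$. This part is thus contained in the Hodge--Tate subspace of $G$, and has dimension at most $a$.

The same argument for $T^\vee(1)$ shows that the weight $0$ part has dimension at most $r-a$. So the weight $1$ part has dimension $a$ and equals the Hodge--Tate subspace of $G$. This means that $G\cong G_w$.
\end{proof}

\subsection{A modification in the Witt vector Grassmannian}\label{s.grass}

In this subsection we assume that $\fM[1/p]$ is free. This can always be arranged by replacing $T$ with $T\oplus\Z_p^m$. Indeed, $\fM[1/p]$ is projective by Proposition \ref{p.J} and has a finite free resolution, so it is stably free. Choose a basis such that $p^j\fS^r\subseteq\fM\subseteq\fS^r$ for some $j$.

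We use the following theorem of Bhatt and Scholze \cite[Thms.~1.1, 5.7 and 8.3]{BS17}. Consider the functor sending a perfect $k$-algebra $B$ to the set of finite projective $W(B)$-modules $\cL$ with
\[p^jW(B)^r\subseteq\cL\subseteq W(B)^r.\]
It is represented by the perfection of a projective $k$-scheme $X$. A quotient of two lattices has a determinant line bundle. This determinant is multiplicative, commutes with base change, and is the usual one when the quotient is a projective $B$-module. The line bundle $\det(W(B)^r/\cL)$ is ample.

Put $Y=\Spec A_\perf$ and $Y^\circ=Y\setminus V(J)$. Through the map $\fS\to W(A_\perf)$, the module $\fM$ defines a morphism $Y^\circ\to X_\perf$. Let $Y'\subseteq Y\times X_\perf$ be the closure of its graph. It is the perfection of an integral projective $A$-scheme, and $Y'\to Y$ is an isomorphism over $Y^\circ$.

Let $\cL$ be the universal lattice on $Y'$. The maps $\Phi$ and $\Psi$ preserve $\cL$ at the generic point. They therefore preserve it everywhere, because $W(B)[1/p]\cap W(\Frac B)=W(B)$ for a perfect domain $B$.

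Let $Y_0'\subseteq X_\perf$ be the closed fiber of $Y'$. On $Y_0'$ we have $E=p$, and $\Phi$ is a constant matrix. So the lattices $\cL_z$, for $z\in Y'_0(k)$, are Dieudonn\'e modules of dimension $a$ inside one fixed isocrystal.

A lift $w$, extended to $R_\infty$, tilts to a morphism $\Spec\cO_C^\flat\to Y$ whose generic point lands in $Y^\circ$. This morphism lifts uniquely to $Y'$. The pullback of $\cL$ is $M_w$, since both are free lattices with the same base change to $W(C^\flat)$. If the closed point maps to $z\in Y_0'(k)$, then
\begin{equation}\label{e.fiber}
\cL_z=M_w\otimes_{\Ainf}W .
\end{equation}

\begin{lem}\label{l.surjective}
Every $z\in Y'_0(k)$ arises from a lift in this way.
\end{lem}

\begin{proof}
Some affine neighborhood of $z$ is the perfection of $\Spec A[f_1/g,\dots,f_m/g]$, with $f_i,g\in A$. After subtracting constants, we may assume that all $f_i/g$ vanish at $z$. It suffices to find a lift, extended to $R_\infty$, at which $|f_i^\sharp|<|g^\sharp|$ for all $i$. Here $f^\sharp=\theta([f])\in R_\infty$.

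Choose a discrete valuation ring of $\Frac A$ dominating the local ring of $A[f_i/g]$ at $z$. Pass to a completed algebraic closure and untilt along $E$. We obtain a map $R_\infty\to\cO_{C_1}$, local on $R$, where $C_1$ is a perfectoid field of characteristic zero. It satisfies the required inequalities. We now approximate it by a lift.

Choose $n$ with $|p^n|<|g^\sharp|$ in $C_1$. For large $l$, the ring $R^{(l)}=R[x_1^{1/p^l},\dots,x_d^{1/p^l}]$ contains elements $f_i'$ and $g'$ congruent to $f_i^\sharp$ and $g^\sharp$ modulo $p^n$. The noetherian domain
\[D=R^{(l)}[f_1'/g',\dots,f_m'/g',\,p^n/g']\]
maps to $\cO_{C_1}$. Let $\mathfrak n$ be the preimage of the maximal ideal. It contains the displayed generators and the maximal ideal of $R^{(l)}$, so $D/\mathfrak n=k$.

In the completion of $D_{\mathfrak n}$, choose a prime which is maximal among those not containing the nonzerodivisor $pg'x_1\cdots x_d$. The quotient is a one-dimensional complete local domain of characteristic zero with residue field $k$. It is finite over $W$, so its normalization is some $\cO_L$. The resulting map $R\to\cO_L$ is a lift.

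Extend $R^{(l)}\to\cO_L$ to $R_\infty\to\cO_C$. There $|f_i'|<|g'|$ and $|p^n|<|g'|$. Hence $|f_i^\sharp|<|g'|=|g^\sharp|$.
\end{proof}

\begin{lem}\label{l.contract}
If the Dieudonn\'e modules $\cL_z/p$, for $z\in Y_0'(k)$, are all isomorphic, then $\fM$ is free.
\end{lem}

\begin{proof}
We first show that $Y_0'$ is finite. If not, it receives a nonconstant map from the perfection $Z$ of a smooth connected projective curve. For lattices $\cL_2\subseteq\cL_1$ on $Z$, put
\[[\cL_1:\cL_2]=\deg\det(\cL_1/\cL_2),\]
and extend this by additivity to all pairs. The index vanishes on pairs of constant lattices. It is invariant under constant matrices, and $\varphi^*$ multiplies it by $p$. Since $\Phi$ is a constant matrix, ampleness gives
\begin{equation}\label{e.degree}
[\cL:\Phi\varphi^*\cL]=(p-1)[W^r:\cL]\neq0 .
\end{equation}

Now consider the vector bundle $\cE=\cL/p$ on $Z$. Starting from $0$ and $\cE$, apply repeatedly the operations
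\[\cE'\mapsto\Phi(\varphi^*\cE'),\qquad \cE'\mapsto\Psi^{-1}(\varphi^*\cE').\]
The closed fibers of $(\cE,\Phi,\Psi)$ are isomorphic, so all maps involved have constant rank. We therefore obtain subbundles, which induce the canonical filtration on each fiber \cite[\S\S2--4]{Oort}. They form a finite flag containing $\im\Phi$.

Let $Q_i$ be the graded pieces of this flag. By the same reference, there is a permutation $\tau$ such that $\Phi$ or $\Psi$ induces an isomorphism $\varphi^*Q_i\cong Q_{\tau(i)}$ for each $i$; this can be checked on fibers. Thus $p\deg Q_i=\deg Q_{\tau(i)}$, and all $Q_i$ have degree zero. So $\cE/\im\Phi$ has degree zero, contradicting \eqref{e.degree}.

Hence $Y'$ is the perfection of a finite $A$-scheme. Since $A_\perf$ is normal, $Y'=Y$. So $\cL$ is a free Kisin module over $W(A_\perf)$ which agrees with $\fM$ over $Y^\circ$. By Proposition \ref{p.J}, $Y^\circ$ contains the locus $E\neq0$ and every $\fp$. Therefore $\cL\otimes\fS_\infty$ satisfies condition (ii) of Proposition \ref{p.criterion}.
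\end{proof}

In the next statement we no longer assume that $\fM[1/p]$ is free.

\begin{prop}\label{p.regular}
A prepared local system $T$ extends in each of the following cases.
\begin{enumerate}[(a)]
\item All $T_w$ are Hodge--Tate with weights in $\{0,1\}$ and have the same type.
\item The dimension of $T$ is at most $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $T$ by $T\oplus\Z_p^m$ preserves the hypotheses and replaces $\fM$ by $\fM\oplus\fS^m$. By Proposition \ref{p.criterion}, we may thus assume that $\fM[1/p]$ is free, and it suffices to verify the hypothesis of Lemma \ref{l.contract}.

In case (a), that hypothesis follows from Lemma \ref{l.surjective}, \eqref{e.fiber} and Proposition \ref{p.special}. In case (b), the $\cL_z$ correspond to isogenous $p$-divisible groups of dimension at most $1$ over $k$. These are isomorphic, because one-dimensional formal groups over $k$ are classified by their height.
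\end{proof}

\subsection{Proof of Theorem \ref{B}}

We return to a general $S$. Part (a) is Lemma \ref{l.local}(a). Let $s$ be a closed point of $S_0$, and let $R$ be the strict localization at $s$. Every lift of $s$ factors through $R$. It is a morphism of log schemes for the canonical log structure on $\cO_L$, because its generic point lies in $U$.

\begin{proof}[Proof of (b)]
Suppose that $T=T_pH$. Then $T$ is admissible by Lemma \ref{l.dvr}(a). Choose $N$ prime to $p$ such that $H$ is dual representable over $R_N$. After a finite extension of $L$, which does not change the type, a lift $w$ factors through $R_N$. The connected part of $w^*H$ is then the pullback of the classical group $H^\circ$ over $R_N$. By Lemma \ref{l.dvr}(c), $T_w$ is Hodge--Tate with weights in $\{0,1\}$ and has type $H_k[p]$. This is independent of $w$.

Conversely, suppose that $T$ satisfies the conditions in (b). Choose $\tilde R$ as in \S\ref{s.cox} so that the pullback of $T$ is prepared. Each lift of the closed point of $\tilde R$ gives a lift of $s$. So the pullback extends by Proposition \ref{p.regular}(a). Proposition \ref{p.cox} shows that $T$ extends over $R$, and Lemma \ref{l.local}(b) shows that it extends over $S$.
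\end{proof}

\begin{proof}[Proof of (c)]
If $H$ is dual representable, so is each $w^*H$, and Theorem \ref{A}(b) applies.

Conversely, suppose that all $(T_pH)_w$ are semistable. By Theorem \ref{A}(b) and Lemma \ref{l.dvr}(a), each $w^*H$ is dual representable. Dual representability can be checked at closed points and is automatic in characteristic zero \cite[Props.~2.1 and 2.16]{Kat23}. By Lemma \ref{l.tame}, it thus suffices to show that $\Gamma'$ acts trivially on $H_k$ at $s$.

Write $R'=W[[Q]]/(E)$ with $Q=P\times\N^c$, as in \S\ref{s.cox}. Let $\nu\colon Q\to\N$ be a homomorphism with $\nu^{-1}(0)=0$. The $\nu$-initial form of $E$ modulo $p$ is a nonzero element of $k[Q]$. Choose a character $\chi\colon Q^\gp\to k^\times$ at which it does not vanish.

The map $W[[Q]]\to W[[t]]$ given by $\alpha\mapsto[\chi(\alpha)]t^{\nu(\alpha)}$ sends $E$ to a unit times an Eisenstein polynomial. It therefore defines a lift $w$ with uniformizer $t$. This lift extends to the root covers, equivariantly for the homomorphism $\prod_{\ell\neq p}\Z_\ell(1)\to\Gamma'$ defined by $\nu$. By Lemma \ref{l.tame} applied to $w^*H$, the image of this homomorphism acts trivially on $H_k$. The forms $\nu|_P$ generate $\Hom(P^\gp,\Z)$, so these images generate $\Gamma'$.
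\end{proof}

\section{Consequences and counterexamples}\label{s.consequences}

\subsection{Proof of Theorem \ref{C}}

By Lemma \ref{l.local}(b) and Proposition \ref{p.cox}, it suffices to extend the prepared pullback of $T$ to $\tilde R$. Part (a) then follows from Proposition \ref{p.regular}(b), applied to this pullback or to its Cartier dual.

For (b), take $l_i=1$ for the components of $V(p)$. We show that $\fM$ is free. If $d=1$, then $\fS=\fS_\fp$ and there is nothing to prove. Let $d\geq2$. In $\tilde R$, the element $p$ is a unit times $\prod x_i^{e_i}$. By $(\ast)$ we may number the variables so that $1\leq e_1\leq p-1$ and $e_i\leq p-2$ for $i>1$.

Thus $p-u\prod x_i^{e_i}$ is a multiple of $E$ for some $u\in\fS^\times$. The constant terms show that the multiplier is a unit. Let $I$ be the image of $J$ in $A$. Iterating \eqref{e.J} gives, for every power $q$ of $p$,
\[I\cdot\prod_i x_i^{e_i(q-1)/(p-1)}\subseteq I^{[q]},\]
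where $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$.

By Proposition \ref{p.J}, some $f\in I$ contains a monomial not involving $x_1$. For large $q$, the product $f\prod x_i^{e_i(q-1)/(p-1)}$ then contains a monomial all of whose exponents are less than $q$. So $I^{[q]}\not\subseteq(x_1^q,\dots,x_d^q)$, which forces $I=A$. Hence $J=\fS$ and $\fM$ is free.

Finally, suppose that $S$ is regular and $U=S[1/p]$. Then $P=\N^b$, all $l_i$ equal $1$, and $\tilde R=R'$. So the extension is dual representable, by Proposition \ref{p.criterion} and Lemma \ref{l.tame}. Conversely, Tate modules of dual representable groups are generically semistable by Theorem \ref{A}(a). \qed

\subsection{Proof of Theorem \ref{D}}

Write $R=\fS/E$ as in Section \ref{s.obstruction}. The first step of the next proof adapts an argument of Kisin \cite[\S2.3]{Kis}.

\begin{lem}\label{l.realize}
Every torsion-free Kisin module $\fN$ over $\fS$ is a quotient of a free one. If $\fN$ is reflexive, then $\fN=\fM(T)$ for a local system $T$ on $\Spec R[1/p]$ with good reduction at every $\fp$ and at every lift.
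\end{lem}

\begin{proof}
Choose finite free modules $F,F'$ and a map $\rho\colon F\oplus F'\to\fN$ with $\rho(F)=\fN$ and $\rho(F')=\im\Phi$. Then $\rho\circ\mathrm{diag}(E,1)$ and $\Phi\circ\varphi^*\rho$ are surjections onto $\im\Phi$ from free modules of the same rank. Since $\fS$ is local, they differ by an isomorphism $g\colon\varphi^*(F\oplus F')\to F\oplus F'$. The Frobenius $\mathrm{diag}(E,1)\circ g$ makes $\rho$ a morphism of Kisin modules.

Applying this twice gives a presentation $\fF_1\to\fF_0\to\fN\to0$ by free Kisin modules. By (D2) it corresponds to a map $G_0\to G_1$ of $p$-divisible groups over $R$. Put $T=\ker(T_pG_0\to T_pG_1)$. This is a saturated sub-local system of $T_pG_0$. Over a discrete valuation ring of mixed characteristic, schematic closure gives a finite flat model of each $T/p^n$. So $T$ has good reduction there by \cite[Prop.~2.3.1]{Ray}.

The module $\fN[1/E]^\wedge$ is $p$-torsion-free, and its reduction modulo $p$ is isomorphic to its Frobenius pullback. So it is projective, and it is the \'etale $\varphi$-module of $T$. By Tate's theorem, $T\to T_pG_0$ extends to $H_\fp\to G_0$ over each $\cO_\fp$. Hence $\fN\subseteq\fM(T)$.

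The determinant of this inclusion is a unit by Lemma \ref{l.unit}. So the inclusion is an isomorphism in codimension one. If $\fN$ is reflexive, it is an equality.
\end{proof}

By Proposition \ref{p.criterion}, each reflexive Kisin module which is not free gives a local system that does not extend.

\begin{proof}[Proof of (a)]
Modulo $p$, the series $E$ is a unit times $\prod x_i^{e_i}$. Since $(\ast)$ fails, we have $d\geq2$. After renumbering, either $e_1\geq p$ or $e_1=e_2=p-1$. In both cases the ideal $\mathfrak a=(p,x_1,x_2)$ satisfies
\[E\mathfrak a\subseteq(p,x_1^p,x_2^p)=\varphi^*\mathfrak a\subseteq\mathfrak a.\]
So $\mathfrak a$ is a Kisin module. Let $\fN$ be the kernel of a surjection onto $\mathfrak a$ from a free Kisin module. Then $\fN$ is reflexive. It is not free, because $\fS/\mathfrak a$ has projective dimension $3$.
\end{proof}

\begin{proof}[Proof of (b)]
Here $\fS=W[[x,y]]$ and $E=p-h$, where $h$ is a unit of $W[[x]]$ times $x^e$. Put $\tau=y/x$. On the free $\fS[1/x]$-module with basis $f_1,\dots,f_4$, define a $\varphi$-semilinear map $\phi$ by
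\[
\phi f_1=f_2+\tau^pf_4,\qquad \phi f_2=f_3,\qquad \phi f_3=Ef_4,\qquad \phi f_4=Ef_1-\tau f_3 .
\]
Let $\fN$ be the $\fS$-span of $f_2,f_3,f_4$ and of
\[u=pf_1-\tau f_3,\qquad v=xf_1.\]
The relations among these generators are the multiples of $xu-pv+yf_3=0$. So $\fN$ is the direct sum of $\fS^2$ and a second syzygy of $k$. It is reflexive and not free.

Since $e\geq p$, the identities
\begin{gather*}
\phi f_4=u-(h/x)v,\qquad \phi u=pf_2+(h/x^p)y^pf_4,\qquad \phi v=x^pf_2+y^pf_4,\\
Ef_2=\phi u-(h/x^p)\phi v,\qquad Ev=x\,\phi f_4+y\,\phi f_2,\qquad Eu=E\,\phi f_4+(h/x)Ev
\end{gather*}
show that $\fN$ is a Kisin module. Let $T$ be the corresponding local system of rank $4$. It suffices to prove that $T/p$ is irreducible, for then every lattice in $T\otimes\Q$ is isomorphic to $T$.

By (D1), we may view $T/p$ as the space of Frobenius-equivariant maps from $\fN$ to a separable closure of $\Frac A$. Put $q=p^2$ and write $\varepsilon$ for $E$ modulo $p$. Such a map is determined by the image $X$ of $f_2$. Eliminating the images of $f_3$, $f_4$ and $f_1$ gives
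\[X^{q^2}+\gamma X^q-\varepsilon^{q+p}X=0,\qquad \gamma=\tau^p\varepsilon^q(1-\varepsilon^{p-1}).\]
The solutions form a plane over $\F_q$. Through $Y=X^{q-1}$, its $q+1$ lines correspond to the roots of
\[Y^{q+1}+\gamma Y-\varepsilon^{q+p}\in A[Y].\]

Give $x$ weight $1$, give $Y$ weight $\omega=e(q+p)/(q+1)$, and give $y$ the positive weight $(q\omega-eq+p)/p$. The initial form of this polynomial is
\[Y^{q+1}+c_1x^{eq-p}y^pY-c_2x^{e(q+p)},\qquad c_1,c_2\in k^\times.\]
As a polynomial in $y$, it is a binomial of degree $p$ with coprime coefficients. Their ratio has order $\pm1$ along $Y=0$, so it is not a $p$-th power. The initial form is therefore irreducible, and so is the monic polynomial above. Hence the Galois group permutes the $q+1$ lines transitively.

A nonzero stable $\F_p$-subspace of $T/p$ must then meet every line nontrivially. A subspace of dimension at most $2$ meets at most $p+1$ lines. A subspace of dimension $3$ contains exactly one line, which would be stable. So $T/p$ is irreducible.
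\end{proof}

\end{document}
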